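\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Poi}{\mathrm{Poi}}
\DeclareMathOperator{\sm}{sm}

\title{The Haj\'os Number of a Typical Lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $\ell$-lift of $K_n$ consists of $n$ disjoint independent sets of size $\ell$, any two of which are joined by a perfect matching. Buci\'c, Christoph, M\"uyesser and Steiner proved that the threshold for a random $\ell$-lift of $K_n$ to contain a subdivision of $K_n$ is $\ell=(1+o(1))n$. They asked for a more precise threshold, and for the order of the largest topological clique when $\ell$ is linear in $n$.

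We show that the threshold is exactly $n$: for $\ell\ge2$, almost all $\ell$-lifts contain a subdivision of $K_n$ if $\ell\ge n$, and almost none do if $\ell\le n-1$. For $\ell=n-k$ with $k\ll n$ we find the second-order term of the largest order of a topological clique. This order equals $\ell$ until $k$ reaches about $\log n/\log\log n$, and is $n-(1+o(1))\frac{k}{e+1}$ once $k\gg\log n$.

Finally, when $\ell$ is linear in $n$ we determine the order asymptotically by a variational formula. This was the last range in which its leading term was unknown.
\end{abstract}

\maketitle

\section{Introduction}
How much of a graph can be recovered inside a larger graph which looks the same locally? Lifts provide a natural setting for this question. To form an \emph{$\ell$-lift} of a graph, one takes a set of $\ell$ vertices, called a \emph{fiber}, for each of its vertices, and for each of its edges one puts a perfect matching between the two corresponding fibers. Lifts are the covering spaces of graph theory and an important source of expanders \cite{BL,MSS}. Choosing the matchings independently and uniformly at random gives the random lift model of Amit and Linial \cite{AL}. As usual, a property holds for \emph{almost all} $\ell$-lifts of $K_n$ if its probability in this model tends to $1$ as $n\to\infty$.

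A \emph{topological clique} of order $b$ is a subdivision of $K_b$, and the $b$ original vertices are its \emph{branch vertices}. The \emph{Haj\'os number} $h(G)$ is the largest order of a topological clique in $G$. For binomial random graphs it was studied by Erd\H{o}s and Fajtlowicz \cite{EF}, Bollob\'as and Catlin \cite{BC}, and Ajtai, Koml\'os and Szemer\'edi \cite{AKS}. For pseudorandom graphs, see \cite{DKN,LPP}.

A lift of $K_n$ is $(n-1)$-regular, so its Haj\'os number is at most $n$. Drier and Linial \cite{DL} conjectured that it is typically $\Theta(n)$ whenever $\ell=\Omega(n)$, and Witkowski \cite{W} showed that it is typically $n$ when $\ell$ is sufficiently large in terms of $n$. The conjecture was proved by Buci\'c, Christoph, M\"uyesser and Steiner \cite{BCMS}, whose results are, to our knowledge, the strongest to date. They showed that the typical Haj\'os number is $n$ for $\ell\ge(1+o(1))n$, is less than $n$ for $2\le\ell\le n-C\log n$, and is $(1+o(1))\sqrt{2n\ell/(1-1/\ell)}$ for $2\le\ell\ll n$. They asked whether the threshold can be located more precisely, and what happens for $\Omega(n)\le\ell\le(1-o(1))n$. Our main result answers the first question exactly.

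\begin{theorem}\label{thm:threshold}
If $\ell\ge n$, then almost all $\ell$-lifts of $K_n$ have Haj\'os number $n$. If $2\le\ell\le n-1$, then almost all $\ell$-lifts of $K_n$ have Haj\'os number less than $n$.
\end{theorem}

For $\ell=n$ the subdivision we find has no room to spare: it uses every vertex of the lift. Just below the threshold we can still determine the Haj\'os number exactly.

\begin{theorem}\label{thm:exact}
Let $\eps>0$ and $\ell=n-k$ with $1\le k\ll n$. If $k\le(1-\eps)\frac{\log n}{\log\log n}$, then almost all $\ell$-lifts of $K_n$ have Haj\'os number $\ell$. If $k\ge(1+\eps)\frac{\log n}{\log\log n}$, then almost all have Haj\'os number greater than $\ell$.
\end{theorem}

For larger $k$ we determine the distance from $n$ asymptotically. Let $Z=\max\{P-1,0\}$, where $P\sim\Poi(1)$, so that $\E Z=1/e$. Put
\[
J(\rho)=\sup_{t\ge0}\left\{\rho t-(1-\rho)\log\E e^{tZ}\right\}.
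\]
This convex function increases continuously from $0$ to $\infty$ on $[\frac1{e+1},1)$.

\begin{theorem}\label{thm:second}
Let $\ell=n-k$ with $1\le k\ll n$, and let $\rho$ solve $J(\rho)=(\log n)/k$. Then almost all $\ell$-lifts of $K_n$ have Haj\'os number $n-(\rho+o(1))k$. In particular, it is $n-(1+o(1))\frac{k}{e+1}$ for $\log n\ll k\ll n$.
\end{theorem}

To answer the second question we need some definitions. A \emph{profile} is a vector $x=(x_0,\dots,x_r)$ with $r\ge0$, $x_0\ge0$ and $0<x_1,\dots,x_r\le1$. We write $|x|=\sum_i x_i$. A profile describes $|x|\ell$ branch vertices, of which $x_i\ell$ lie in the $i$th fiber and $x_0\ell$ are scattered thinly over other fibers. Let $S$ be a random list which has $\Poi(x_0)$ entries equal to $0$ and contains each $i\in[r]$ once with probability $x_i$, all independently. The possible \emph{types} of a pair of entries are $00$ and $ij$ with $0\le i<j\le r$. Set $\pi_{00}=x_0^2/2$ and $\pi_{ij}=x_ix_j$.

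Let $y\in[0,1]^{\{0,\dots,r\}}$, and let $\nu=(\nu_\tau)$ consist of a probability measure on $[0,2]$ for each type $\tau$. Give each pair of entries of $S$ an independent \emph{price} $p$, whose law is $\nu_\tau$ if the pair has type $\tau$. Let $U$ be the maximum of $0$, of $y_i$ over all entries $i$, and of $y_i+y_j-p$ over all pairs of entries. With $g(q)=q+(1-q)\log(1-q)$ and $g(1)=1$, define
\begin{gather*}
\Phi_a(x,y,\nu)=a\,\E U+\sum_\tau\pi_\tau\int_0^2g\big(\nu_\tau((t,2])\big)\,dt,\\
\Lambda(a)=\sup\Big\{|x| \;:\; \Phi_a(x,y,\nu)\ge|x|\sum_ix_iy_i\text{ for all }y\text{ and }\nu\Big\}.
\end{gather*}

\begin{theorem}\label{thm:linear}
If $n/\ell\to a\in[1,\infty)$, then almost all $\ell$-lifts of $K_n$ have Haj\'os number $(\Lambda(a)+o(1))\ell$.
\end{theorem}

The profile $(0,1)$ shows that $\Lambda(a)\ge1$. Taking $y\equiv1$ and all prices zero shows that $\Lambda(a)\le\min\{a,\sqrt{2a}\}$. Theorems~\ref{thm:threshold} and~\ref{thm:linear}, together with the result of \cite{BCMS} for $\ell\ll n$, give the leading term of the Haj\'os number for every $\ell$.

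We take three ideas from \cite{BCMS}: placing the branch vertices in one fiber and joining their neighborhoods by a matching, saving space with paths of length two, and using $4$-cycles as an obstruction. In \cite{BCMS} the matching joins only most pairs, and the others are joined through spare vertices. In Section~\ref{sec:link} we show that it can join all pairs. To do so we transfer the theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP} to lifts, using McDiarmid's coupling method \cite{McD}. What remains is to share out the neighbors of the branch vertices. We do this directly near the threshold (Section~\ref{sec:near}), and through a weighted matching problem in the linear range (Section~\ref{sec:linear}). The upper bounds are proved in Section~\ref{sec:upper}.

\textbf{Notation.} Throughout, $G$ is a uniformly random $\ell$-lift of $K_n$ and $n$ is large. We write whp for ``with probability tending to $1$ as $n\to\infty$'', and $t_+=\max\{t,0\}$. Logarithms are natural. A \emph{partial transversal} is a set with at most one vertex in each fiber. We write $c(u,w)$ for the number of common neighbors of $u$ and $w$, and $e(B)$ for the number of edges inside $B$. To prove that something holds whp we may pass to subsequences, and so assume that bounded parameters converge.

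\section{Preliminaries}
We use the results of \cite{BCMS} only when $\ell$ is far from $n$.

\begin{theorem}[{\cite[Theorems 4.2 and 6.1]{BCMS}}]\label{thm:BCMS}
Fix $\eps>0$. If $\ell\ge(1+\eps)n$, then whp $h(G)=n$. If $\ell\ge2$, then whp $h(G)<(1+\eps)\sqrt{2n\ell/(1-1/\ell)}$.
\end{theorem}

A random set $M$ is \emph{$q$-spread} if $\Pr[A\subseteq M]\le q^{|A|}$ for every set $A$. The following is the standard spread form of \cite[Theorem 1.1]{FKNP}.

\begin{theorem}\label{thm:FKNP}
There is an absolute constant $K$ with the following property. Let $\mathcal F$ be a family of subsets of a finite set $E$, each of size at most $t$, where $t\ge2$. Suppose that some $q$-spread random set takes its values in $\mathcal F$. If each element of $E$ is kept independently with probability $\min\{1,Kq\log t\}$, then the kept set contains a member of $\mathcal F$ with probability at least $1/2$.
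\end{theorem}

A \emph{switching} replaces two edges $uv,u'v'$ of a lift, where $u,u'$ share a fiber and $v,v'$ share a fiber, by $uv',u'v$.

\begin{lemma}\label{lem:conc}
Let $B$ be a fixed set of vertices. Let $Y$ be a function of the edges meeting $B$ which changes by at most $C$ under any switching. Then $\Pr[|Y-\E Y|\ge t]\le2\exp(-t^2/(2C^2n|B|))$.
\end{lemma}
\begin{proof}
Reveal the neighbor of each $u\in B$ in each other fiber, one at a time. The lifts consistent with two possible outcomes of a step are paired off by switchings. So the Doob martingale has increments at most $C$, and Azuma's inequality applies.
\end{proof}

Let $W$ be a fiber and $u\notin W$. The vertex $u$ has a neighbor in each of the $n-2$ remaining fibers, and the neighbors of these vertices in $W$ are independent and uniform. So the numbers $c(u,w)$, $w\in W$, are the loads obtained by throwing $n-2$ balls into $\ell$ bins. Such loads are negatively associated, also jointly over independent experiments \cite{DR}. Consequently, for non-negative non-decreasing functions of disjoint sets of loads, the expectation of the product is at most the product of the expectations, and Chernoff's bounds apply to sums of non-decreasing indicators of this kind.

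\begin{lemma}\label{lem:loads}
Let $\ell=(1+o(1))n$, let $f$ be a fixed bounded function and let $P\sim\Poi(1)$. Then whp, for all fibers $W$ and all $u\notin W$, we have $\sum_{w\in W}f(c(u,w))=(\E f(P)+o(1))n$.
\end{lemma}
\begin{proof}
The expectation is as stated, and moving one ball changes the sum by $O(1)$. By Azuma's inequality a deviation of $n^{2/3}$ has probability $e^{-\Omega(n^{1/3})}$. Now take a union bound.
\end{proof}

\section{Linking properties}\label{sec:link}
Let $\Gamma_p$ be the random graph on $V(G)$ in which each pair of vertices from different fibers is an edge independently with probability $p$. At the densities we need, $\Gamma_p$ is not a subgraph of any lift. Nevertheless, it is no better than $G$ at containing matchings.

\begin{lemma}\label{lem:transfer}
Let $\mathcal F$ be a family of matchings on $V(G)$, let $D\ge1$ be an integer and let $p=1/(\ell D^2)$. Then
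\[
\Pr[G\text{ contains a member of }\mathcal F]\ge\Pr[\Gamma_p\text{ contains a member of }\mathcal F]-\frac{n^2\ell}{(D+1)!}.
\]
\end{lemma}
\begin{proof}
Sample $\Gamma=\Gamma_{1/\ell}$ and split each edge into two halves, one at each end. For a vertex $v$ and a fiber $F$, the halves at $v$ of the edges from $v$ to $F$ form a \emph{bundle}. Call $\Gamma$ \emph{good} if every bundle has size at most $D$. This fails with probability at most $n^2\ell\binom{\ell}{D+1}\ell^{-D-1}\le n^2\ell/(D+1)!$.

We mark some halves, and keep an edge if both of its halves are marked. Under the first rule, each half is marked independently with probability $1/D$, so the kept graph is distributed as $\Gamma_p$. The second rule applies when $\Gamma$ is good. It marks at most one half in each bundle, each half with probability $1/D$, independently for different bundles.

Fix a good $\Gamma$, and pass from the first rule to the second one bundle at a time. We claim that no step decreases the probability of keeping a member of $\mathcal F$. Condition on all marks outside the current bundle. A matching uses at most one edge of this bundle. So either success is already certain, or there is a set of $s$ halves in the bundle such that we succeed precisely when one of them is marked. This has probability $1-(1-1/D)^s$ under the first rule and $s/D$ under the second, which proves the claim.

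Let $\Gamma'$ be the graph kept under the second rule, or the empty graph if $\Gamma$ is not good. Between any two fibers $\Gamma'$ is a matching. Extend these matchings independently and uniformly to perfect matchings. Suppose we apply a permutation of a fiber $F$ to the edges between $F$ and one other fiber, leaving all other edges alone. This preserves the law of $\Gamma'$, and hence that of the extension. These operations generate a group acting transitively on lifts, so the extension is a uniformly random lift.
\end{proof}

The next lemma is the main step in all our constructions.

\begin{lemma}\label{lem:link}
Let $\eps>0$ and $\ell\le n/\eps$. Let $H$ be a graph with at most $n/\eps$ vertices and minimum degree at least $\eps n$. Let $L_u$, $u\in V(H)$, be disjoint partial transversals with $|L_u|=d_H(u)$. Then whp $G$ contains a matching which has an edge between $L_u$ and $L_v$ for every $uv\in E(H)$.
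\end{lemma}
\begin{proof}
We construct a spread random matching $M$ of this form whose edges join different fibers. Go through the vertices $u$ of $H$ in a fixed order, choosing a bijection $\varphi_u:N_H(u)\to L_u$ for each. Write $d_u=d_H(u)\le n$. Call $z\in L_u$ \emph{forbidden} for $v\in N_H(u)$ if $v$ precedes $u$ and $\varphi_v(u)$ lies in the fiber of $z$. At most one $z$ is forbidden for each $v$.

If some $z\in L_u$ is forbidden for more than $d_u/10$ vertices $v$, we abort. Otherwise Hall's theorem gives a bijection avoiding all forbidden values, and we choose $\varphi_u$ uniformly among these. If we never abort, put $M=\{\varphi_u(v)\varphi_v(u):uv\in E(H)\}$.

\begin{claim*}
Given the earlier bijections and fewer than $2d_u/3$ values of $\varphi_u$, any further value $\varphi_u(v)=z$ has probability at most $5/d_u$.
\end{claim*}
\begin{proof}
Take an admissible bijection with $\varphi_u(v)=z$, and swap the values at $v$ and at another unspecified position $v'$. The result is admissible unless $z$ is forbidden for $v'$ or $\varphi_u(v')$ is forbidden for $v$. This leaves at least $d_u/3-d_u/10-2\ge d_u/5$ choices of $v'$. The resulting bijection determines $v'$, and hence the original bijection.
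\end{proof}

Fix $z\in L_u$. By the claim, each earlier neighbor $v$ of $u$ has $\varphi_v(u)$ in the fiber of $z$ with conditional probability at most $5/(\eps n)$. So this happens at least $s=\lceil\eps n/10\rceil$ times with probability at most $(5/\eps)^s/s!$. Thus we abort with probability $o(1)$.

The claim also shows that any $s_u$ prescribed values of $\varphi_u$ occur with conditional probability at most $(5/(\eps n))^{2s_u/3}$: simply consider the first $\lceil2s_u/3\rceil$ of them. Each edge of $M$ prescribes two values. So, conditioned on not aborting, $M$ is $q$-spread with $q=2(5/(\eps n))^{4/3}$.

By Theorem~\ref{thm:FKNP}, there is $p_0=O(n^{-4/3}\log n)$ such that $\Gamma_{p_0}$ contains a suitable matching with probability at least $1/2$. Let $D=\lceil\log n\rceil$ and $p=1/(\ell D^2)$. Then $\Gamma_p$ contains the union of $\lfloor p/p_0\rfloor\to\infty$ independent copies of $\Gamma_{p_0}$, so it contains such a matching whp. Lemma~\ref{lem:transfer} completes the proof.
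\end{proof}

We will apply this lemma through the following notion, which records how a subdivision meets the neighbors of its branch vertices.

\begin{definition*}
A \emph{scheme} $\sigma$ for $B\subseteq V(G)$ assigns to each $v\notin B$ a set $\sigma(v)$ of at most two of its neighbors in $B$, in such a way that no pair is assigned twice. The \emph{supply} $s_\sigma(u)$ of $u\in B$ is the number of $v$ with $u\in\sigma(v)$. A pair of vertices of $B$ is \emph{free} if it is not assigned.
\end{definition*}

\begin{lemma}\label{lem:scheme}
Let $\eps>0$ and $\ell\le2n$. Fix at most $n/2$ fibers and condition on all edges meeting them. Let $B$ be contained in these fibers, and let $\sigma$ be a scheme for $B$ which assigns $\emptyset$ to all their other vertices. Suppose that each $u\in B$ has supply at least $|B|-1$ and lies in at least $\eps n$ free pairs. Then whp $h(G)\ge|B|$.
\end{lemma}
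\begin{proof}
Let $H$ be the graph of free pairs. Each $u\in B$ lies in $|B|-1-d_H(u)$ assigned pairs, so we can choose a set $L_u$ of $d_H(u)$ vertices $v$ with $\sigma(v)=\{u\}$. These sets are disjoint partial transversals in the remaining fibers, which still induce a uniformly random lift. The supply condition gives $|B|\le n$, so Lemma~\ref{lem:link} applies to this lift. It joins the free pairs by paths of length three. Each assigned pair is joined by a path of length two through the vertex it is assigned to. All these paths are internally disjoint.
\end{proof}

\section{Finding subdivisions near the threshold}\label{sec:near}
The following theorem and Theorem~\ref{thm:BCMS} give the first half of Theorem~\ref{thm:threshold}.

\begin{theorem}\label{thm:fiber}
If $n/2\le\ell\le2n$, then whp $h(G)\ge\min\{n,\ell\}$.
\end{theorem}
\begin{proof}
Let $B$ consist of $\min\{n,\ell\}$ vertices of one fiber. Assign to each vertex its neighbor in $B$, if it has one. All supplies are $n-1$ and all pairs are free, so Lemma~\ref{lem:scheme} applies.
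\end{proof}

To go beyond $\ell$, we add branch vertices from a second fiber.

\begin{lemma}\label{lem:extra}
Let $\ell=n-k$ with $1\le m<k\ll n$. Let $c_1,\dots,c_m$ be the loads of $m$ given bins when $n-2$ balls are thrown into $\ell$ bins. If $\Pr[\sum_i(c_i-1)_+\ge k-m]=o(1/n)$, then whp $h(G)\ge\ell+m$.
\end{lemma}
\begin{proof}
Take two fibers $W,W'$ and a set $X\subseteq W'$ of size $m$, and let $B=W\cup X$. Each $v\notin W\cup W'$ has one neighbor $w\in W$ and one neighbor $u\in W'$. If $u\notin X$, assign $\{w\}$ to $v$. If $u\in X$, assign $\{u,w\}$ to one common neighbor of $u$ and $w$, and $\{u\}$ to all the others.

Each $u\in X$ has supply $n-2\ge|B|-1$. Each $w\in W$ has supply $n-2-\sum_{u\in X}(c(u,w)-1)_+$. By our assumption and a union bound, whp all of these are at least $n-1-k+m=|B|-1$. Pairs with no common neighbor are free. So each $w\in W$ lies in at least $\ell-1$ free pairs, and by Lemma~\ref{lem:loads} whp each $u\in X$ lies in at least $n/3$. Now apply Lemma~\ref{lem:scheme}.
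\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:exact} and~\ref{thm:second}]
Theorem~\ref{thm:fiber} gives $h(G)\ge\ell$. If $k\ge(1+\eps)\frac{\log n}{\log\log n}$, then $\Pr[c_1\ge k]\le2^k/k!=o(1/n)$. So Lemma~\ref{lem:extra} with $m=1$ gives $h(G)>\ell$.

For Theorem~\ref{thm:second}, assume that $\rho\to\rho_0$. If $\rho_0=1$, then $h(G)\ge\ell$ suffices. Otherwise $k\to\infty$. Fix $\rho'\in(\rho_0,1)$, so that $J(\rho')k\ge(1+\eta)\log n$ for some fixed $\eta>0$. Let $t$ attain the supremum defining $J(\rho')$, and let $m=\lfloor(1-\rho')k\rfloor$. By negative association,
\[
\Pr\Big[\sum_i(c_i-1)_+\ge k-m\Big]\le e^{-t(k-m)}\big(\E e^{tZ}+o(1)\big)^m\le e^{-(1+o(1))J(\rho')k}=o(1/n).
\]
Hence whp $h(G)\ge\ell+m\ge n-\rho'k-1$.
\end{proof}

\section{Finding subdivisions in lifts of linear size}\label{sec:linear}
In this section $n/\ell\to a\in[1,\infty)$. A set $B=B_0\sqcup\dots\sqcup B_r$, depending on $n$ but not on $G$, \emph{has profile $x$} if the following hold: $|B_i|=(x_i+o(1))\ell$ for all $i$; the sets $B_1,\dots,B_r$ lie in $r$ distinct fibers which avoid $B_0$; and $B_0$ has $o(\ell)$ vertices in each fiber. For $y\in[0,1]^B$, let
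\[
\omega(B,y)=\max_\sigma\sum_{u\in B}y_us_\sigma(u),
\]
where $\sigma$ ranges over all schemes for $B$. A switching alters four neighborhoods, so it changes $\omega$ by at most $8$. We identify $y\in[0,1]^{\{0,\dots,r\}}$ with the weighting which equals $y_i$ on $B_i$.

\begin{proposition}\label{prop:value}
If $B$ has profile $x$, then $\E\,\omega(B,y)=(\min_\nu\Phi_a(x,y,\nu)+o(1))\ell^2$, uniformly over $y\in[0,1]^{\{0,\dots,r\}}$.
\end{proposition}

The proof uses local convergence \cite{AS} and the cavity equations for matchings \cite{ZM,BLS}. Bordenave, Lelarge and Salez \cite{BLS} obtained a formula of this kind for unweighted matchings. We need weights and several types, so we give a full argument.

\begin{proof}
The minimum exists because $\Phi_a$ is weakly continuous in $\nu$. The functions $y\mapsto\omega(B,y)/\ell^2$ are uniformly Lipschitz, so it is enough to treat a fixed $y$.

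Form a bipartite graph $\mathcal A$ whose vertices we call buyers and items. The \emph{buyers} are the vertices outside $B$. The \emph{items} are the pairs of vertices of $B$ from different fibers, and each item is joined to the common neighbors of its pair. Label a buyer $v$ by the list of indices $i$ of its neighbors in $B$, and let $f_v$ be the largest corresponding $y_i$, or $0$ if the list is empty. Label an item $\beta$ by its type $ij$, and let $w_\beta=y_i+y_j$. There are $(a+o(1))\ell^2$ buyers and $(\pi_\tau+o(1))\ell^2$ items of type $\tau$.

Then $\omega$ is the largest value of a matching in $\mathcal A$, where a buyer $v$ earns $w_\beta$ if it is matched to $\beta$, and $f_v$ if it is unmatched. Since $\mathcal A$ is bipartite, every fractional matching $z$ satisfies
\begin{equation}\label{eq:primal}
\omega\ge\sum_v\mathrm{val}_z(v),\qquad\text{where}\quad\mathrm{val}_z(v)=\sum_\beta z_{v\beta}w_\beta+\Big(1-\sum_\beta z_{v\beta}\Big)f_v.
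\end{equation}
On the other hand, for any numbers $\alpha_v\ge f_v$ and $\kappa_\beta\ge0$, we clearly have
\begin{equation}\label{eq:dual}
\omega\le\sum_v\Big(\alpha_v+\max_{\beta\sim v}(w_\beta-\alpha_v-\kappa_\beta)_+\Big)+\sum_\beta\kappa_\beta,
\end{equation}
where an empty maximum is $0$.

We next describe the local limit of $\mathcal A$. An \emph{item branch} $\T_{ij}$ is an item of type $ij$ whose children are $\Poi(a)$ independent buyer branches of type $ij$. A \emph{buyer branch} of type $ij$ is a buyer whose list consists of two distinguished entries $i,j$ and a copy of $S$ from which any non-zero entry equal to $i$ or $j$ has been removed. Its children are independent item branches, one of the appropriate type for each pair of entries other than the distinguished pair. Finally, $\T$ is a buyer with list $S$ and an independent item branch for each pair of entries. We denote roots by $o$.

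Summing a function over the pairs of type $\tau$ in $S$ gives, in expectation, $\pi_\tau$ times its expectation at the distinguished pair of a buyer branch of type $\tau$. We call this \emph{size-biasing}. It implies that for any non-negative function $F$ of a tree with a marked edge,
\begin{equation}\label{eq:transport}
a\,\E_{\T}\sum_{\beta\sim o}F(o,\beta)=\sum_\tau\pi_\tau\,\E_{\T_\tau}\sum_{v\sim o}F(v,o).
\end{equation}
Indeed, both sides equal $a\sum_\tau\pi_\tau\E F$, evaluated at an edge joining an independent buyer branch and item branch of type $\tau$.

\begin{claim*}
For any fixed radius, the labeled ball in $\mathcal A$ around a uniformly random buyer converges in distribution to the ball around the root of $\T$. The same holds for a random item of type $\tau$ and $\T_\tau$, provided $\pi_\tau>0$.
\end{claim*}
\begin{proof}
Explore the ball breadth first, revealing all edges of $G$ at each buyer and each vertex of $B$ that we meet. After a bounded number of steps, only $O(1)$ edges of each matching are known. So each newly revealed neighbor is uniform among all but $O(1)$ vertices of its fiber, independently for different fibers.

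A new buyer whp avoids the fibers of $B_1,\dots,B_r$. It has a neighbor in $B_i$, $i\ge1$, with probability $x_i+o(1)$, unless its neighbor in that fiber is already known. Its number of new neighbors in $B_0$ is asymptotically $\Poi(x_0)$, and whp they lie in fibers not met before. So its list has the required limiting law.

Every new item contains a newly met vertex $u\in B$. Let $u'$ be a previously met vertex of $B$ in another fiber. In each of $n-O(1)$ fibers, $u$ and $u'$ have the same neighbor with probability $(1+o(1))/\ell$. So the numbers of new common neighbors of such pairs converge jointly to independent $\Poi(a)$ variables. A given new common neighbor lies in $B$, or is adjacent to a third explored vertex of $B$, with probability $O(1/n)$. Thus whp no cycle is closed in $\mathcal A$, and the exploration follows the stated branching rules.
\end{proof}

Suppose that the items at a buyer $v$ are given prices $p_\gamma$. The \emph{utility} of $v$ is the maximum of $f_v$ and the numbers $w_\gamma-p_\gamma$. Its \emph{bid} for $\beta$ is $w_\beta$ minus the same maximum with $\beta$ omitted. At an item, list all the bids together with two zeros, and call the two largest entries the \emph{top bid} and the \emph{second bid}. If there are $\Poi(a)$ independent identically distributed bids, then the number exceeding $t\ge0$ is Poisson. Therefore
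\begin{equation}\label{eq:g}
\Pr[\text{second bid}>t]=g\big(\Pr[\text{top bid}>t]\big).
\end{equation}

\begin{claim*}
We have $\liminf\E\omega/\ell^2\ge\min_\nu\Phi_a(x,y,\nu)$.
\end{claim*}
\begin{proof}
Fix a large $\theta$, and write $\sm(t_1,\dots,t_s)=\theta^{-1}\log\sum_ie^{\theta t_i}$. This lies between $\max_it_i$ and $\max_it_i+\theta^{-1}\log s$. For each edge $v\beta$ consider the equations
\[
\alpha_{v\beta}=\sm\big(f_v,(w_\gamma-p_{\gamma v})_{\gamma\sim v,\,\gamma\ne\beta}\big),\qquad
p_{\beta v}=\sm\big(0,(w_\beta-\alpha_{v'\beta})_{v'\sim\beta,\,v'\ne v}\big).
\]
Iterate them starting from $p\equiv0$. The iterates of $p_{\beta v}$ increase and are at most $2+\theta^{-1}\log\deg\beta$. So on a locally finite tree they converge to a solution. In it, $p_{\beta v}$ depends only on the side of the edge containing $\beta$, and $\alpha_{v\beta}$ only on the other side. Let $\alpha_v$ and $p_\beta$ be given by the same expressions with no neighbor omitted. Then
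\[
z_{v\beta}:=\big(1+e^{\theta(\alpha_{v\beta}+p_{\beta v}-w_\beta)}\big)^{-1}=e^{\theta(w_\beta-p_{\beta v}-\alpha_v)}=e^{\theta(w_\beta-\alpha_{v\beta}-p_\beta)}.
\]
These numbers sum to $1-e^{\theta(f_v-\alpha_v)}$ at $v$ and to $1-e^{-\theta p_\beta}$ at $\beta$, so $z$ is a fractional matching.

On $\mathcal A$, define $z$ by the first expression using the $t$th iterates. Then divide each $z_{v\beta}$ by the maximum of $1$ and the sums at $v$ and at $\beta$. This gives a fractional matching determined by balls of bounded radius, and on $\T$ the same rule converges to $z$ as $t\to\infty$. So \eqref{eq:primal}, the first claim and bounded convergence give $\liminf\E\omega/\ell^2\ge a\,\E_\T\mathrm{val}_z(o)$.

The entropy of the distribution formed by the $z_{v\beta}$ and $1-\sum_\beta z_{v\beta}$ is at most $\log(1+\deg v)$. This rearranges to
\[
\mathrm{val}_z(v)\ge\alpha_v+\sum_\beta z_{v\beta}p_{\beta v}-\theta^{-1}\log(1+\deg v).
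\]
Regard $w_\beta-\alpha_{v\beta}$ as the bid of $v$ for $\beta$, and let $\kappa_\beta$ be the second bid. Then $p_\beta$ and all the $p_{\beta v}$ are at least $\kappa_\beta$, so
\[
\sum_vz_{v\beta}p_{\beta v}\ge\kappa_\beta(1-e^{-\theta\kappa_\beta})\ge\kappa_\beta-1/\theta.
\]
Let $\nu_\tau$ be the law of the top bid at the root of $\T_\tau$. By \eqref{eq:g}, $\E_{\T_\tau}\kappa_o=\int_0^2g(\nu_\tau((t,2]))\,dt$. In $\T$, each $p_{\beta o}$ exceeds the top bid of the children of $\beta$ by at most $\theta^{-1}\log\deg\beta$. Given $S$, these top bids are independent with laws $\nu_\tau$, so $\E\alpha_o\ge\E U-O(1/\theta)$. Combining these bounds by \eqref{eq:transport}, we get $a\,\E_\T\mathrm{val}_z(o)\ge\Phi_a(x,y,\nu)-O(1/\theta)$. Now let $\theta\to\infty$.
\end{proof}

From now on $\nu$ is a minimizer, and we ignore types with $\pi_\tau=0$, which contribute $o(\ell^2)$ to $\omega$. Let $\nu'_\tau$ be the law of the top bid at the root of $\T_\tau$ when the items two levels below it have independent prices drawn from $\nu$.

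\begin{claim*}
We have $\nu'=\nu$.
\end{claim*}
\begin{proof}
Write $q_\tau(t)=\nu_\tau((t,2])$ and $\tilde q_\tau(t)=\nu'_\tau((t,2])$. Let $\xi_\tau$ be the bid of one child of the root of $\T_\tau$. Then $a\Pr[\xi_\tau>t]=-\log(1-\tilde q_\tau(t))=g'(\tilde q_\tau(t))$.

We differentiate $\Phi_a$ along $\nu+s(\nu'-\nu)$ at $s=0^+$. An item with price $p$ adds $(\xi-p)_+$ to the utility of a buyer who bids $\xi$ for it. For independent $p\sim\nu_\tau$ we have $\E(\xi_\tau-p)_+=\int_0^2(1-q_\tau(t))\Pr[\xi_\tau>t]\,dt$. So by size-biasing, the derivative of $a\E U$ is $-\sum_\tau\pi_\tau\int(\tilde q_\tau-q_\tau)g'(\tilde q_\tau)$. Since $g$ is convex, monotone convergence shows that the derivative of the other term is $\sum_\tau\pi_\tau\int(\tilde q_\tau-q_\tau)g'(q_\tau)$, possibly $-\infty$. The total is
\[
-\sum_\tau\pi_\tau\int_0^2(\tilde q_\tau-q_\tau)\big(g'(\tilde q_\tau)-g'(q_\tau)\big)\,dt.
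\]
As $g'$ is strictly increasing, this is negative unless $\nu'=\nu$.
\end{proof}

It remains to show that $\limsup\E\omega/\ell^2\le\Phi_a(x,y,\nu)$. For each edge $v\beta$ we define laws $L^t_{\beta v}$ on $[0,2]$. If $\beta$ has type $\tau$, put $L^0_{\beta v}=\nu_\tau$. At stage $t$, each buyer $v$ draws its own independent prices from the laws $L^t_{\gamma v}$. Let $L^{t+1}_{\beta v}$ be the law of the top bid for $\beta$ among the buyers other than $v$. Let $\alpha^t_v$ be the expected utility of $v$ at stage $t$, and $\kappa^t_\beta$ the expected second bid for $\beta$. These expectations are over the prices only, so they are bounded functions of balls of bounded radius.

Suppose that $\beta$ is a child of $v$ in one of our trees. Then $L^t_{\beta v}$ depends only on the first $2t$ generations below $\beta$. Since $\nu'=\nu$ and different branches are independent, the conditional expectation of $L^{t+1}_{\beta v}$ given these generations is $L^t_{\beta v}$. Thus these laws form a martingale with mean $\nu_\tau$, and almost surely they converge weakly. By independence and \eqref{eq:g}, for every $t$,
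\[
a\,\E_\T\alpha^t_o+\sum_\tau\pi_\tau\E_{\T_\tau}\kappa^t_o=\Phi_a(x,y,\nu).
\]
Now let $\beta$ be a child of the root of $\T$, and let $\xi$ be the bid of $o$ for $\beta$ at stage $t$. Take $p\sim L^t_{\beta o}$ and $p'\sim L^{t+1}_{\beta o}$ independent of $\xi$. Averaging over prices, we have
\[
\alpha^t_o=w_\beta-\E\min\{\xi,p\}\qquad\text{and}\qquad\kappa^t_\beta\ge\E\min\{\xi,p'\}.
\]
The function $\min\{\xi,\cdot\}$ is $1$-Lipschitz, so $(w_\beta-\alpha^t_o-\kappa^t_\beta)_+\to0$ almost surely. Apply \eqref{eq:dual} to $\alpha^t$ and $\kappa^t$ on $\mathcal A$. Letting first $n\to\infty$ and then $t\to\infty$ gives the desired bound.
\end{proof}

We can now prove the lower bound of Theorem~\ref{thm:linear} in the following form.

\begin{theorem}\label{thm:linear-lower}
Let $x$ be a profile with $\Phi_a(x,y,\nu)\ge|x|\sum_ix_iy_i$ for all $y$ and $\nu$, and let $0<\eps<|x|/4$. Then whp $h(G)\ge\lfloor(|x|-2\eps)\ell\rfloor$.
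\end{theorem}
\begin{proof}
Choose $B$ with profile $x$ so that $B_0$ is divided equally among $\lfloor\sqrt n\rfloor$ fibers. Put $R=|x|\ell$. Call a scheme \emph{clean} if it assigns $\emptyset$ throughout the fibers meeting $B$.

The law of $G$ is invariant under a group of permutations whose orbits on $B$ are the sets $B_i$, and $\omega(B,y)$ is convex in $y$. So averaging $y\in[0,1]^B$ over each $B_i$ does not increase $\E\omega(B,y)$. By Proposition~\ref{prop:value}, $\E\omega(B,y)\ge R\sum_uy_u-o(n^2)$ uniformly in $y$. By Lemma~\ref{lem:conc}, a deviation of $n^{1.6}$ has probability $e^{-\Omega(n^{1.2})}$, so we may take a union bound over all $y\in\{0,\frac1n,\dots,1\}^B$. Rounding $y$ and making a scheme clean cost $O(n^{3/2})$. Hence whp, for every $y\in[0,1]^B$, some clean scheme $\sigma'$ satisfies
\begin{equation}\label{eq:ally}
\sum_uy_us_{\sigma'}(u)\ge R\sum_uy_u-o(n^2).
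\end{equation}
Reveal the edges at the fibers meeting $B$, and suppose that this holds.

\begin{claim*}
There is a clean scheme in which all but $o(n)$ vertices of $B$ have supply at least $(|x|-\eps)\ell$.
\end{claim*}
\begin{proof}
Choose a clean scheme $\sigma$ minimizing $\sum_u(R-s_\sigma(u))_+^2$. Put $y_u=(R-s_\sigma(u))_+/R$, and take $\sigma'$ from \eqref{eq:ally}. Then
\[
\sum_uy_u(s_{\sigma'}(u)-s_\sigma(u))\ge R\sum_uy_u^2-o(n^2).
\]
We show that the left side is $O(n^{5/3})$. This gives $\sum_uy_u^2=o(n)$, and hence the claim.

Draw an arc $v\to v'$ between distinct vertices outside $B$ if $\sigma'(v)=\sigma(v')$ is a pair. All in-degrees and out-degrees are at most one. So, with $K=\lceil n^{1/3}\rceil$, we can delete a set $Q$ of at most $2n\ell/K$ vertices to leave components of order at most $K$. For a component $C$, modify $\sigma$ by using $\sigma'$ on $C$ and assigning $\emptyset$ to the out-neighbor of $C$ in $Q$, if there is one. The result is a clean scheme. Let $\Delta_C$ be the change in the supply vector, so $\|\Delta_C\|_1\le6K$.

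Since $(t-s)_+^2\le t_+^2-2t_+s+s^2$, the minimality of $\sigma$ gives $2R\sum_uy_u\Delta_C(u)\le36K^2$. There are at most $n\ell$ components, and each vertex of $Q$ is the out-neighbor of at most one. Therefore
\[
\sum_uy_u(s_{\sigma'}(u)-s_\sigma(u))\le\sum_C\sum_uy_u\Delta_C(u)+4|Q|=O(nK^2+n^2/K)=O(n^{5/3}).\qedhere
\]
\end{proof}

Let $B'$ consist of $\lfloor(|x|-2\eps)\ell\rfloor$ of these well-supplied vertices. Replacing each $\sigma(v)$ by $\sigma(v)\cap B'$ preserves their supplies. Fix a graph on $B'$ with all degrees between $\eps\ell/2$ and $\eps\ell$, and cancel every assignment of an edge of this graph. Each vertex of $B'$ now has supply at least $|B'|$ and lies in at least $\eps\ell/2$ free pairs. Lemma~\ref{lem:scheme} completes the proof.
\end{proof}

\section{Non-existence of subdivisions}\label{sec:upper}
Given a subdivision of $K_b$ in $G$ with branch set $B$, call an edge of $G$ \emph{idle} if the subdivision does not use it. Each branch vertex lies on exactly $n-b$ idle edges. Moreover, for $u,w\in B$, at most one path $uvw$ with $v\notin B$ has no idle edge. Near the threshold, our bounds come from comparing these two facts.

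\begin{lemma}\label{lem:rough}
Let $0<\eps\le1/100$ and $n/10\le\ell\le n$. Then whp every subdivision of $K_b$ in $G$ with $b\ge(1-\eps^2/40)n$ has all but at most $\eps n$ of its branch vertices in one fiber.
\end{lemma}
\begin{proof}
Let $t=\lfloor\eps n\rfloor$. Fix sets $A_1,A_2$ of size $t$ such that no fiber meets both, and let $A=A_1\cup A_2$. Call $(u,w)\in A_1\times A_2$ \emph{doubled} if at least two vertices outside $A$ have neighborhood in $A$ exactly $\{u,w\}$. At least $0.98n$ fibers avoid $A$. Each of them contains such a vertex with probability at least $\frac1\ell(1-|A|/\ell)\ge0.8/n$, independently of the others. So each pair is doubled with probability at least $1/10$.

A switching changes the number of doubled pairs by at most $8$. By Lemma~\ref{lem:conc}, there are at least $t^2/20$ of them with probability $1-e^{-\Omega(n^2)}$. There are $e^{O(n\log n)}$ choices of $A_1,A_2$, so whp this holds for all choices.

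Suppose that a branch set $B$ has more than $\eps n$ vertices outside every fiber. Taking fibers in decreasing order of their intersection with $B$ until they hold $t$ branch vertices, we find such sets $A_1,A_2\subseteq B$. The doubled pairs give $t^2/20$ four-cycles which are vertex-disjoint outside $A$, and hence edge-disjoint. At most $n$ of them meet $B\setminus A$, and each of the others has an idle edge at a branch vertex. So $b(n-b)\ge t^2/20-n$, contradicting the bound on $b$.
\end{proof}

The next lemma sharpens this, and explains the constant $e$.

\begin{lemma}\label{lem:fine}
Let $\eta>0$ and $0\le n-\ell\ll n$. Then whp every subdivision of $K_b$ in $G$ with $b\ge\ell$ has all but at most $(e+\eta)(n-b)$ of its branch vertices in one fiber.
\end{lemma}
\begin{proof}
Since $\E Z=1/e$, we can choose a large $C$ and then a small $\eps$ such that $\mu:=\E\min\{Z,C\}$ satisfies $\mu-(C+3)\eps\ge1/(e+\eta)$. By Lemma~\ref{lem:rough}, there is a fiber $W$ such that $X=B\setminus W$ has size $m\le\eps n$. As $b\ge\ell$, we also have $|W\setminus B|\le m$.

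Call a path $uvw$ with $u\in X$, $v\notin B$ and $w\in W\cap B$ \emph{wasted} if it has an idle edge. Fix $u\in X$. At most $m$ paths of length two from $u$ to $W$ have their middle vertex in $B$. So, by Lemma~\ref{lem:loads} with $f(c)=\min\{(c-1)_+,C\}$, the number of wasted paths starting at $u$ is at least
\[
\sum_{w\in W\cap B}(c(u,w)-1)_+-m\ge(\mu-\eps)n-Cm-m\ge(\mu-(C+2)\eps)n.
\]
Charge a wasted path $uvw$ to $uv$ if this edge is idle, and to $vw$ otherwise. An edge $uv$ is charged at most once, because $v$ determines $w$. Since $v$ has degree at most two in the subdivision, an edge $vw$ is charged at most twice. If it is charged twice, then $v$ is the middle of the path joining two vertices of $X$, and this occurs for at most $\binom m2$ edges. Counting idle edges at $B$ gives
\[
n(n-b)\ge m(\mu-(C+2)\eps)n-\binom m2\ge\frac{mn}{e+\eta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the second half of Theorem~\ref{thm:threshold}]
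Let $2\le\ell\le n-1$. If $\ell\le n/10$, use Theorem~\ref{thm:BCMS}. If $n/10\le\ell\le(1-2\eps)n$ for a fixed $\eps>0$, use Lemma~\ref{lem:rough}. If $n-\ell\ll n$, then Lemma~\ref{lem:fine} places all branch vertices of a subdivision of $K_n$ in one fiber, which has fewer than $n$ vertices.
\end{proof}

When $n-\ell=O(\log n)$, atypical vertices of the main fiber cause a further obstruction.

\begin{lemma}\label{lem:heavy}
Let $\ell=n-k$ with $1\le m\le k=O(\log n)$, and let $Z_1,\dots,Z_m$ be independent copies of $Z$. If $\Pr[\sum_iZ_i>k-m]\ge n^{-1+\eta}$ for a fixed $\eta>0$, then whp $h(G)<\ell+m$.
\end{lemma}
\begin{proof}
Let $W$ be a fiber and $X$ a set of $m$ vertices outside it. Call $w\in W$ \emph{overloaded} if there are pairwise disjoint sets $C_u$, $u\in X$, where $C_u$ consists of common neighbors of $u$ and $w$, such that $\sum_u(|C_u|-1)_+>k-m$.

\begin{claim*}
Whp, for all choices of $W$ and $X$, at least $n^\eta/5$ vertices are overloaded.
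\end{claim*}
\begin{proof}
Fix $W$, $X$ and $n-m-1$ fibers avoiding both, and reveal the edges at $W$. For each $u\in X$ and each of these fibers $F$, choose an independent uniform vertex $\xi(u,F)\in F$. Say that $F$ \emph{clashes} if these $m$ vertices are not distinct. The true neighbors of $X$ in $F$ are at least as likely to be distinct, and conditioned on this they form a uniform tuple of distinct vertices. So we can couple $\xi$ with $G$ in such a way that $\xi(u,F)$ is the neighbor of $u$ in $F$ whenever $F$ does not clash. Fibers clash independently with probability at most $m^2/\ell$. So at most $n^{\eta/2}$ of them clash, except with probability $\exp(-n^{\eta/2})$.

Let $c^*(u,w)$ count the fibers $F$ for which $\xi(u,F)$ is adjacent to $w$. For fixed $w$ these are independent $\Bin(n-m-1,1/\ell)$ variables, each within total variation distance $O(\log n/n)$ of $\Poi(1)$. So the expected number of $w$ with $\sum_u(c^*(u,w)-1)_+>k-m$ is at least $n^\eta/2$. By negative association there are at least $n^\eta/4$ such $w$, except with probability $\exp(-\Omega(n^\eta))$. Each is overloaded unless a clashing fiber contributes to its sum, and this excludes at most $mn^{\eta/2}$ of them. A union bound over the $\exp(O(\log^2n))$ choices of $W$ and $X$ proves the claim.
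\end{proof}

Suppose that $B$ is the branch set of a subdivision of $K_{\ell+m}$. Each branch vertex lies on $k-m$ idle edges. By Lemma~\ref{lem:fine}, there is a fiber $W$ such that $B\setminus W$ and $W\setminus B$ have size $O(\log n)$. Choose $X\subseteq B\setminus W$ of size $m$. All but $O(\log n)$ overloaded vertices $w$ belong to $B$ and have no neighbor in $B$.

For such a $w$, the paths $uvw$ with $u\in X$ and $v\in C_u$ are edge-disjoint, and more than $k-m$ of them have an idle edge. So one of these idle edges has the form $uv$. Different vertices $w$ give different edges $uv$, since $v$ has only one neighbor in $W$. Hence $X$ meets $\Omega(n^\eta)$ idle edges. But it meets at most $m(k-m)$, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:exact} and~\ref{thm:second}]
If $k\le(1-\eps)\frac{\log n}{\log\log n}$, then $\Pr[Z>k-1]\ge e^{-1}/(k+1)!\ge n^{-1+\eps/2}$. So Lemma~\ref{lem:heavy} with $m=1$ gives $h(G)\le\ell$.

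This also proves Theorem~\ref{thm:second} for bounded $k$, so assume that $k\to\infty$ and $\rho\to\rho_0$. Lemma~\ref{lem:fine} gives $h(G)-\ell\le(e+o(1))(n-h(G))$, that is, $n-h(G)\ge(1-o(1))\frac k{e+1}$. This suffices if $\rho_0=\frac1{e+1}$.

Otherwise $k=O(\log n)$. Fix $\rho'\in(\frac1{e+1},\rho_0)$, so that $J(\rho')k\le(1-2\eta)\log n$ for some fixed $\eta>0$. Let $m=\lceil(1-\rho')k\rceil$. By Cram\'er's theorem,
\[
\Pr\Big[\sum_{i=1}^mZ_i>k-m\Big]=e^{-(J(\rho')+o(1))k}\ge n^{-1+\eta}.
\]
Lemma~\ref{lem:heavy} now gives $h(G)\le\ell+m-1\le n-\rho'k$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:linear}]
Let $\eps>0$ and $b=\lceil(\Lambda(a)+\eps)\ell\rceil$. Call a set \emph{linked} if it is the branch set of a subdivision of a clique. Subsets of linked sets are linked. Suppose that along a subsequence $\Pr[h(G)\ge b]$ is bounded away from zero. By averaging, there is a fixed set $B^*$ of size $b$ which is linked with probability at least $e^{-O(n\log n)}$.

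Pass to a subsequence along which, for each $i$, the $i$th largest intersection of $B^*$ with a fiber has size $(x_i+o(1))\ell$. Choose $r$ such that $x_1,\dots,x_r>0$ and $\sum_{i>r}x_i<\eps/2$. If $r_n\to\infty$ slowly enough, then the fibers ranked $r+1,\dots,r_n$ contain at most $\eps\ell/2$ vertices of $B^*$. Delete these vertices. Each later fiber contains at most $b/r_n=o(\ell)$ vertices of $B^*$. So, along a further subsequence, the remaining set $B$ has a profile $x$ with $|x|>\Lambda(a)$.

By the definition of $\Lambda(a)$ and Proposition~\ref{prop:value}, there are $y$ and $\delta>0$ with
\[
\E\,\omega(B,y)\le(|B|-1)\sum_uy_u-\delta n^2.
\]
If $B$ is linked, assign to each $v\notin B$ the branch vertices adjacent to it in the subdivision. This is a scheme, and it shows that $\omega(B,y)+2e(B)\ge(|B|-1)\sum_uy_u$. Since $\E e(B)=O(n)$, Lemma~\ref{lem:conc} shows that this inequality has probability $e^{-\Omega(n^2)}$. This contradicts the choice of $B^*$.
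\end{proof}

\section{Concluding remarks and open problems}
We have located the threshold for a subdivision of $K_n$ exactly, and found the leading term of the Haj\'os number in the range left open in \cite{BCMS}. The constant $\Lambda(a)$ is given by a variational formula, and we do not have a closed form for it. Its behavior at both ends is known. By a diagonal argument, Theorem~\ref{thm:second} gives $\Lambda(a)=1+(\frac e{e+1}+o(1))(a-1)$ as $a\to1$, and the result of \cite{BCMS} for $\ell\ll n$ gives $\Lambda(a)=(1+o(1))\sqrt{2a}$ as $a\to\infty$. It would be interesting to describe the optimal profiles in between. In particular, is the number of fibers in which an optimal profile has positive density bounded independently of $a$?

Theorem~\ref{thm:exact} shows that the Haj\'os number is concentrated on a single value just below the threshold. We do not know how far down concentration on a bounded number of values persists.

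Finally, Lemma~\ref{lem:transfer} may be useful for other spanning problems in random lifts. Its proof works for any base graph, and for any family of subgraphs in which each vertex has at most one neighbor in each fiber. Can the factor $D^2$ lost in the density be replaced by an absolute constant while keeping an error term that tends to zero?

\begin{thebibliography}{99}

\bibitem{AKS}
M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi.
Topological complete subgraphs in random graphs.
\emph{Studia Sci. Math. Hungar.}, 14:293--297, 1979.

\bibitem{AS}
D.~Aldous and J.~M. Steele.
The objective method: probabilistic combinatorial optimization and local weak convergence.
In \emph{Probability on Discrete Structures}, pages 1--72. Springer, 2004.

\bibitem{AL}
A.~Amit and N.~Linial.
Random graph coverings I: General theory and graph connectivity.
\emph{Combinatorica}, 22:1--18, 2002.

\bibitem{BL}
Y.~Bilu and N.~Linial.
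Lifts, discrepancy and nearly optimal spectral gap.
\emph{Combinatorica}, 26:495--519, 2006.

\bibitem{BC}
B.~Bollob\'as and P.~A. Catlin.
Topological cliques of random graphs.
\emph{J. Combin. Theory Ser. B}, 30:224--227, 1981.

\bibitem{BLS}
C.~Bordenave, M.~Lelarge, and J.~Salez.
Matchings on infinite graphs.
\emph{Probab. Theory Related Fields}, 157:183--208, 2013.

\bibitem{BCMS}
M.~Buci\'c, M.~Christoph, A.~M\"uyesser, and R.~Steiner.
Topological minors in typical lifts.
arXiv:2407.10565, 2024.

\bibitem{DKN}
N.~Dragani\'c, M.~Krivelevich, and R.~Nenadov.
Rolling backwards can move you forward: on embedding problems in sparse expanders.
\emph{Trans. Amer. Math. Soc.}, 375:5195--5216, 2022.

\bibitem{DL}
Y.~Drier and N.~Linial.
Minors in lifts of graphs.
\emph{Random Structures Algorithms}, 29:208--225, 2006.

\bibitem{DR}
D.~Dubhashi and D.~Ranjan.
Balls and bins: a study in negative dependence.
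\emph{Random Structures Algorithms}, 13:99--124, 1998.

\bibitem{EF}
P.~Erd\H{o}s and S.~Fajtlowicz.
On the conjecture of Haj\'os.
\emph{Combinatorica}, 1:141--143, 1981.

\bibitem{FKNP}
K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park.
Thresholds versus fractional expectation-thresholds.
\emph{Ann. of Math. (2)}, 194:475--495, 2021.

\bibitem{LPP}
H.~Lee, M.~Pavez-Sign\'e, and T.~Petrov.
Spanning clique subdivisions in pseudorandom graphs.
arXiv:2504.01642, 2025.

\bibitem{MSS}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava.
Interlacing families I: Bipartite Ramanujan graphs of all degrees.
\emph{Ann. of Math. (2)}, 182:307--325, 2015.

\bibitem{McD}
C.~McDiarmid.
Clutter percolation and random graphs.
\emph{Math. Programming Stud.}, 13:17--25, 1980.

\bibitem{W}
M.~Witkowski.
Random lifts of graphs are highly connected.
\emph{Electron. J. Combin.}, 20(2):P23, 2013.

\bibitem{ZM}
L.~Zdeborov\'a and M.~M\'ezard.
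The number of matchings in random graphs.
\emph{J. Stat. Mech. Theory Exp.}, P05003, 2006.

\end{thebibliography}
\end{document}
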